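\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{rem}[tm]{Remark}
\numberwithin{equation}{section}

\newcommand*{\la}{\lambda}
\newcommand*{\Pv}{{\bf P}}
\newcommand*{\Ev}{{\bf E}}
\newcommand*{\reff}{R^{\text{eff}}}
\newcommand*{\ceff}{C^{\text{eff}}}

\begin{document}

\title{A short proof of the electric analogy for non-reversible Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bal\'azs and Folly showed that a circuit of resistors and voltage amplifiers computes the absorption probabilities, escape probabilities, net edge crossings and commute costs of a finite Markov chain, reversible or not. We derive all four statements, in full generality, from one telescoping sum: the voltage drops along the path of the chain add up to the drop between its two ends. The same sum shows that the circuit has a unique solution and an effective resistance. The only probabilistic inputs are the Markov property at fixed times and the finiteness of mean hitting times. Chains with one-way steps are covered as well.
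\end{abstract}

\section{Introduction}

The use of potential theory for Markov chains goes back to Kakutani \cite{K}. For a reversible chain it becomes a dictionary between the chain and a circuit of resistors. Voltages are absorption probabilities, currents count net crossings of edges, and the effective resistance determines escape probabilities; see Doyle and Snell \cite{DS}. Chandra, Raghavan, Ruzzo, Smolensky and Tiwari \cite{CRRST} added commute times and costs to the list. The main result of Bal\'azs and Folly \cite{BF} is that these four entries survive without reversibility, once each edge is fitted with a voltage amplifier.

Their proof treats the entries separately. It obtains uniqueness of the voltages from a sign argument, existence from an induction, and the effective resistance from a superposition of solutions. Each probabilistic quantity then gets its own first or last step analysis. The shortest alternative we know is assembled from standard arguments. The voltages come from the maximum principle or the Green matrix, as in Hirschler and Woess \cite{HW}, and the escape probabilities from a first step analysis, as in Gaudilli\`ere and Landim \cite{GL}. For commutes one combines the geometric law of the number of returns with Proposition 2.3 of Aldous and Fill \cite{AF}, which in turn rests on renewal theory or on uniqueness of the stationary distribution. Doyle and Steiner \cite{DSt} reach non-reversible commute times through the fundamental matrix, and also through a renewal argument.

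Here a single telescoping sum, Lemma \ref{lm:drop}, replaces all of these tools. We stop the chain at the boundary, at its first return to the boundary, at the ground, and at the ends of the two legs of a commute. The four choices give the four entries, each in a few lines. We need no maximum principle, strong Markov property, renewal theory or fundamental matrix, and we set up no equations for hitting probabilities or hitting times.

The lemma itself is classical. It is Dynkin's formula \cite{D} in electrical notation, and is equivalent to Pitman's occupation measure identity \cite{P} and to the conservation equation of Lov\'asz and Winkler \cite{LW}. The plan of varying the stopping time in one identity is taken from \cite{P} and \cite[Section 2.2]{AF}, which are the closest earlier works in method. Our proof for absorption is the usual optional stopping argument, and adding up the visits of the two legs of a commute follows Tetali \cite{T}. What this note contributes is the observation that the one identity suffices, provided it is tested against the voltages produced by a battery. This gives the effective resistance without superposition, and both of the facts needed for commutes.

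Sections \ref{sc:net} and \ref{sc:stop} contain the whole proof and quote no result from the papers above. They cover all four theorems of \cite{BF} (3.2, 3.3, 3.7 and 3.12), together with its Proposition 3.9 and its Section 3.4. The last section has three complements. We do not revisit the side corollaries of \cite{BF}, nor its material on monotonicity, variational principles and circuit transformations.

\section{The electric network}\label{sc:net}

Take a finite connected graph on a set \(V\) of at least two vertices, with loops allowed. Passing along an edge from \(x\) to \(y\) one meets a resistor of \(R_{xy}/2\) Ohms, an amplifier, and a second resistor of \(R_{xy}/2\) Ohms. The amplifier preserves the current and multiplies the potential by \(\la_{yx}\). The parameters are positive, with \(R_{xy}=R_{yx}\) and \(\la_{xy}\la_{yx}=1\). The potentials \(u\) and the current \(i_{xy}\) from \(x\) to \(y\) therefore obey
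\begin{equation}
 u_y=\la_{yx}\Bigl(u_x-\frac{R_{xy}}2\,i_{xy}\Bigr)-\frac{R_{xy}}2\,i_{xy}.\label{eq:unit}
\end{equation}
Solving for the current,
\begin{equation}
 i_{xy}=c_{yx}u_x-c_{xy}u_y,\qquad\text{where}\qquad c_{xy}:=\frac{2\la_{xy}}{(1+\la_{xy})R_{xy}}.\label{eq:ohm}
\end{equation}
Put \(c_{xy}=0\) for non-neighbours. In the notation of \cite{BF}, \(c_{xy}\) is \(D_{xy}\gamma_{xy}\). Any positive weights \(c_{xy}\) on the oriented edges describe exactly one network, namely that with
\[
 \la_{xy}=\frac{c_{xy}}{c_{yx}},\qquad C_{xy}:=\frac1{R_{xy}}=\frac{c_{xy}+c_{yx}}2.
\]
Turning all amplifiers around gives the \emph{reversed network}, with weights \(\hat c_{xy}=c_{yx}\).

Let \(D_x:=\sum_yc_{yx}\). To maintain a potential \(u:V\to\mathbb R\), one has to feed into \(x\) the \emph{external current}
\begin{equation}
 i_x:=\sum_yi_{xy}=D_xu_x-\sum_yc_{xy}u_y.\label{eq:ext}
\end{equation}
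Since \(i_{xy}=-i_{yx}\), the external currents add up to zero. A \emph{solution} with non-empty boundary \(W\subset V\) and boundary values \((U_x)_{x\in W}\) is a potential with \(u_x=U_x\) on \(W\) and \(i_x=0\) off \(W\). This is a square linear system for the values of \(u\) off \(W\).

\subsection{The chain of a network}

A network is called \emph{Markovian} if also \(\sum_yc_{xy}=D_x\) for every \(x\). In that case \(D_x=\sum_yC_{xy}\), and
\begin{equation}
 P_{xy}:=\frac{c_{xy}}{D_x}\qquad\text{satisfies}\qquad \frac{i_x}{D_x}=\sum_yP_{xy}(u_x-u_y).\label{eq:gen}
\end{equation}
The matrix \(P\) is stochastic and irreducible. The measure \(D\) is stationary for it, because \(\sum_xD_xP_{xy}=\sum_xc_{xy}=D_y\).

Conversely, let \(P\) be a transition matrix that is positive exactly on the oriented edges, and let \(\mu\) be its stationary distribution. The network attached to it in \cite{BF} has weights
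\[
 c_{xy}=\mu_xP_{xy}.
\]
Their row sums and column sums both equal \(\mu\), so this network is Markovian with \(D=\mu\), and \eqref{eq:gen} returns \(P\). Thus the networks attached to chains are precisely the Markovian ones with \(\sum_xD_x=1\), which is Theorem 3.3 of \cite{BF}. We will not need this normalisation. The reverse of a Markovian network is Markovian with the same \(D\), and its chain is the time reversal of \(P\).

\section{Stopping the Markov chain}\label{sc:stop}

Fix a Markovian network. Let \(X\) be its chain, with law \(\Pv_a\) when started from \(a\). For non-empty \(W\subset V\) put
\[
 \tau^0_W:=\inf\{t\ge0:X(t)\in W\},\qquad\tau_W:=\inf\{t\ge1:X(t)\in W\}.
\]
These times have finite means: from any vertex, the chance of being in \(W\) at one of the next \(|V|\) steps is at least some fixed \(\varepsilon>0\).

\subsection{The voltage drop along a path}

Given a starting vertex \(a\) and a stopping time \(T\) of finite mean, write
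\[
 v_x:=\sum_{t\ge0}\Pv_a\{t<T,\ X(t)=x\},\qquad g_x:=\frac{v_x}{D_x}.
\]
So \(v_x\) is the mean number of visits to \(x\) before time \(T\).

\begin{lm}\label{lm:drop}
The mean number of jumps from \(x\) to \(y\) completed by time \(T\) is \(g_xc_{xy}\). For every potential \(u\), with external currents \(i_x\),
\begin{equation}
 u_a-\Ev_au_{X(T)}=\sum_xg_x\,i_x.\label{eq:drop}
\end{equation}
\end{lm}

\begin{proof}
The event \(\{t<T,\ X(t)=x\}\) depends only on \(X(0),\dots,X(t)\), so given this event the next jump goes to \(y\) with probability \(P_{xy}\). Summing over \(t\) gives \(v_xP_{xy}=g_xc_{xy}\) jumps on average. Each of them lowers the potential by \(u_x-u_y\), and the drops over all jumps add up to \(u_a-u_{X(T)}\). Hence
\begin{equation}
 u_a-\Ev_au_{X(T)}=\sum_xv_x\sum_yP_{xy}(u_x-u_y),\label{eq:tel}
\end{equation}
which is \eqref{eq:drop} by \eqref{eq:gen}.
\end{proof}

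A vertex contributes to \eqref{eq:drop} only if it can be visited before \(T\) and also receives external current. In each application below there are at most two such vertices.

\subsection{Absorption probabilities}

\begin{tm}\label{tm:abs}
For any non-empty boundary \(W\) and boundary values \(U\) there is exactly one solution, namely
\[
 u_a=\Ev_aU_{X(\tau^0_W)}\qquad(a\in V).
\]
In particular, if disjoint sets \(A\) and \(B\) are held at potentials \(1\) and \(0\), then \(u_a=\Pv_a\{\tau^0_A<\tau^0_B\}\).
\end{tm}

\begin{proof}
Let \(u\) be a solution and take \(T=\tau^0_W\). Then \(g_x=0\) on \(W\) and \(i_x=0\) off \(W\), so the right side of \eqref{eq:drop} vanishes. This gives the formula, and with it uniqueness. In particular zero boundary values admit only the zero solution, so the square system is non-singular and a solution always exists.
\end{proof}

\subsection{Effective resistance and escape probabilities}

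Hold two disjoint non-empty sets \(A\) and \(B\) at constant potentials \(U_A\) and \(U_B\). Let \(i_A:=\sum_{a\in A}i_a\) be the total current fed into \(A\) in the resulting solution.

\begin{tm}\label{tm:res}
For all real \(U_A\) and \(U_B\) we have \(i_A=\ceff_{AB}\,(U_A-U_B)\), where
\[
 \ceff_{AB}=\sum_{a\in A}D_a\Pv_a\{\tau_B<\tau_A\}>0.
\]
Thus between \(A\) and \(B\) the network acts as one resistor of value \(\reff_{AB}:=1/\ceff_{AB}\).
\end{tm}

\begin{proof}
Start from \(a\in A\) and take \(T=\tau_{A\cup B}\). The only visit to \(A\cup B\) before \(T\) is the one at time zero, so \eqref{eq:drop} reads
\[
 (U_A-U_B)\,\Pv_a\{\tau_B<\tau_A\}=\frac{i_a}{D_a}.
\]
Multiply by \(D_a\) and sum over \(a\in A\). The constant is positive because a shortest path from \(A\) to \(B\) does not return to \(A\), and the chain follows it with positive probability.
\end{proof}

For \(D=\mu\) the sum in the theorem is, by definition, the \emph{capacity} of the pair \(A,B\). It is symmetric in \(A\) and \(B\) since \(i_A+i_B=0\). Dividing it by \(\sum_{a\in A}D_a\) gives the escape probability of the stationary chain conditioned to start in \(A\):
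\[
 \Pv\{\tau_B<\tau_A\mid X(0)\in A\}=\frac{\ceff_{AB}}{\sum_{a\in A}\sum_yC_{ay}}.
\]

\subsection{Currents}

\begin{tm}\label{tm:cur}
Let \(B\) be non-empty, start the chain from \(a\notin B\), and stop it at \(T=\tau^0_B\). Then \(g\) is the unique solution of the reversed network in which \(B\) is at potential \(0\) and a unit current is fed into \(a\). Its current \(\hat i_{xy}\) is the mean number of jumps from \(x\) to \(y\), less the mean number from \(y\) to \(x\).
\end{tm}

\begin{proof}
By \eqref{eq:ohm}, the potential \(g\) drives the current \(\hat i_{xy}=g_xc_{xy}-g_yc_{yx}\) through the reversed network. By Lemma \ref{lm:drop} this is the mean net number of jumps. The stopped path has one more departure than arrivals at \(a\), and equally many of each at every other vertex outside \(B\). So \(\hat i_a=1\), and \(\hat i_x=0\) at those other vertices. Also \(g=0\) on \(B\) and \(g_a>0\). By Theorem \ref{tm:abs} for the reversed network, any solution with boundary \(\{a\}\cup B\) that vanishes on \(B\) is a multiple of \(g\), and the unit current fixes the multiple.
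\end{proof}

\subsection{Commute costs}

Charge an arbitrary real amount \(k_{xy}\) for each jump from \(x\) to \(y\); no symmetry is assumed. Let \(H^k_{ab}\) be the mean total charge for the chain started from \(a\) and stopped on reaching \(b\). We drop the braces from one-point sets.

\begin{tm}\label{tm:com}
For any vertices \(a\ne b\),
\[
 H^k_{ab}+H^k_{ba}=\reff_{ab}\sum_{x,y}c_{xy}k_{xy}.
\]
In particular, taking \(k\equiv1\), the mean commute time is \(\reff_{ab}\sum_{x,y}C_{xy}\).
\end{tm}

\begin{proof}
Let \(g'\) belong to the chain started from \(a\) and stopped at \(\tau^0_b\), and \(g''\) to the chain started from \(b\) and stopped at \(\tau^0_a\). Put \(g=g'+g''\). By Lemma \ref{lm:drop} the left side equals \(\sum_{x,y}g_xc_{xy}k_{xy}\), so it is enough to show \(g\equiv\reff_{ab}\).

First hold \(a\) at potential \(1\) and \(b\) at \(0\). Then \eqref{eq:drop} for the first leg reads \(1=g'_a\ceff_{ab}\). As \(g''_a=0\), we get \(g_a=\reff_{ab}\).

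Next hold \(a\) at potential \(1\) and any other vertex \(x\) at \(0\), so that \(i_a=-i_x=\ceff_{ax}>0\). Adding \eqref{eq:drop} for the two legs gives
\[
 0=(u_a-u_b)+(u_b-u_a)=(g_a-g_x)\,\ceff_{ax}.
\]
Hence \(g_x=g_a\).
\end{proof}

\section{Reversal, general networks and one-way steps}

The dictionary is now proved. For completeness we add two supporting facts from \cite{BF} that our route did not require. The first is its Proposition 3.8, and the argument is a condensed form of the one credited there to Slowik.

\begin{pr}
A Markovian network and its reverse have the same effective resistance between any two disjoint non-empty sets \(A\) and \(B\).
\end{pr}

\begin{proof}
Let \(u\) and \(\hat u\) solve the two networks with values \(1\) on \(A\) and \(0\) on \(B\). By \eqref{eq:ext},
\[
 i_A=\sum_x\hat u_xi_x=\sum_xD_x\hat u_xu_x-\sum_{x,y}\hat u_xc_{xy}u_y=\sum_yu_y\hat i_y=\hat i_A.\qedhere
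\]
\end{proof}

The second combines Propositions 2.1 and 2.3 of \cite{BF}, and follows from the same telescoping sum as before.

\begin{pr}
Every network, Markovian or not, has exactly one solution for any non-empty boundary \(W\) and any boundary values.
\end{pr}

\begin{proof}
We show that the transpose of the square system is non-singular. By \eqref{eq:ext}, a vector \(f\) in its kernel, extended by zero to \(W\), satisfies \(D_xf_x=\sum_yc_{yx}f_y\) off \(W\). By the definition of \(D_x\), the numbers \(Q_{xy}:=c_{yx}/D_x\) form an irreducible stochastic matrix, and \(\sum_yQ_{xy}(f_x-f_y)=0\) off \(W\). The derivation of \eqref{eq:tel} is valid for any finite chain. Applied to \(Q\), \(f\) and \(T=\tau^0_W\), it gives \(f_a=0\) for every \(a\).
\end{proof}

\begin{rem}
One-way steps, where \(P_{xy}>0=P_{yx}\), are excluded in \cite{BF}, though a limiting treatment is anticipated there. For such a step the weights \(c_{xy}=\mu_xP_{xy}\) and \(c_{yx}=0\) give the current \(i_{xy}=-c_{xy}u_y\). This is the unit \eqref{eq:unit} with \(R_{xy}=2/c_{xy}\) and an amplifier of parameter \(\la_{yx}=0\); the flows of \cite{GL} allow the same degeneration. Our proofs use positivity of the weights only to know that each vertex can be reached from every other along steps of positive weight. Theorems \ref{tm:abs}--\ref{tm:com} therefore hold, with the same proofs, for every finite irreducible chain.
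\end{rem}

\end{document}
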